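\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\tip}{\operatorname{tip}}

\begin{document}

\title[On quasi-heredity and associated monomial algebras]
{On quasi-heredity and associated monomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Schroll proved that a quotient of a path algebra by an admissible ideal is quasi-hereditary whenever its associated monomial algebra is, and they determined which monomial algebras are quasi-hereditary. We give short, self-contained proofs of both results over an arbitrary field. The first is obtained from one chain of inequalities between dimensions. It does not depend on the second, and all it needs from Gr\"obner theory is that the two algebras have a common basis of paths.
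\end{abstract}

\maketitle

\section{Introduction}

Quasi-hereditary algebras originate in the work of Cline, Parshall and Scott on highest weight categories \cite{CPS}, and their ring theory was developed by Dlab and Ringel \cite{DR}. Examples include the Schur algebras and all algebras of global dimension at most two. A recent survey is \cite{X}.

An admissible order on the paths of a quiver $Q$ attaches to an algebra $\Lambda=KQ/I$ a monomial algebra $\Lambda_{Mon}$, whose relations are the largest paths in the elements of $I$. Green and Schroll \cite{GS} showed that if $\Lambda_{Mon}$ is quasi-hereditary then so is $\Lambda$, and they characterised quasi-hereditary monomial algebras in terms of their relations. Their proof of the implication starts from this characterisation and deletes one vertex at a time. Its main step is to show that, for a suitable vertex, the reduced Gr\"obner basis of $I$ yields a Gr\"obner basis on the smaller quiver.

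The characterisation was later reproved by Cipriani and Woolf \cite[Section 6]{CW}, over an algebraically closed field. They deduce it from a numerical criterion for highest weight categories, which rests on Bernstein--Gelfand--Gelfand reciprocity and on a bound for the lengths of projective objects \cite[Theorem 4.1 and its proof]{CW}. For the passage from $\Lambda_{Mon}$ to $\Lambda$ they refer to \cite{GS}, and we know of no other proof of it. Rodriguez Rasmussen \cite{RR} showed that quasi-hereditary monomial algebras have Reedy decompositions, given by cutting each path at its highest vertex. The same cut appears in Section~\ref{sec-monomial}.

In this paper we show that the passage from $\Lambda_{Mon}$ to $\Lambda$ is a matter of counting. An ordering of the vertices gives an upper bound $\delta(\Lambda)$ for $\dim\Lambda$, which is attained precisely when the ordering defines a heredity chain. The two algebras have a common basis of paths, and this gives $\delta(\Lambda)\le\delta(\Lambda_{Mon})$. So if $\Lambda_{Mon}$ is quasi-hereditary, then
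\[
\dim\Lambda\le\delta(\Lambda)\le\delta(\Lambda_{Mon})=\dim\Lambda_{Mon}=\dim\Lambda,
\]
and $\Lambda$ is quasi-hereditary too. The bound itself is not new: for a total order it is the sum of the bounds in \cite{CW}, and its attainment by quasi-hereditary algebras follows from the reciprocity law in \cite{CPS}. Our contribution is the comparison of the two bounds. It removes the Gr\"obner basis, its reduction to subquivers, the induction on the quiver and the dependence on the monomial characterisation. We also work directly with heredity ideals, so that no theory of highest weight categories is needed for either result.

Section~\ref{sec-known} contains the standard facts that we use, with complete proofs. Section~\ref{sec-monomial} treats monomial algebras. Section~\ref{sec-general} contains the proof of the implication and an example.

\section{Notation and known results}\label{sec-known}

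Let $K$ be any field and $Q$ a finite quiver with vertex set $Q_0$. Paths are composed from left to right, and vertices are paths of length zero. Dimensions and tensor products are taken over $K$. We write $A$ for a quotient of $KQ$ by an admissible ideal. Its radical $J(A)$ is the nilpotent ideal generated by the arrows, and $A=\bigoplus_{v\in Q_0}Kv\oplus J(A)$.

\subsection{Heredity chains}

An ideal $L$ of a finite dimensional algebra $B$ is a \emph{heredity ideal} if $L^2=L$, $LJ(B)L=0$, and $L$ is a projective right or left $B$-module. A \emph{heredity chain} for $A$ is a chain of ideals
\[
0=L_0\subseteq L_1\subseteq\dots\subseteq L_m=A
\]
in which each $L_i/L_{i-1}$ is a heredity ideal of $A/L_{i-1}$. If there is one, $A$ is \emph{quasi-hereditary}.

By a \emph{partition} we mean a sequence $S_1,\dots,S_m$ of disjoint sets with union $Q_0$. The \emph{chain of the partition} consists of the ideals $L_i$ of $A$ generated by $S_1\cup\dots\cup S_i$. We set $A_i=A/L_{i-1}$. The ideal $L_i/L_{i-1}$ of $A_i$ is generated by $S_i$, so multiplication is a surjective bimodule homomorphism
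\[
\mu_i\colon\bigoplus_{v\in S_i}A_iv\otimes vA_i\longrightarrow L_i/L_{i-1}.
\]
The next lemma is a form of \cite[Statements 6 and 7]{DR}.

\begin{lemma}\label{lem-heredity}
\begin{enumerate}
\item Every heredity chain for $A$ is the chain of a partition.
\item In the chain of a partition, $L_i/L_{i-1}$ is a heredity ideal of $A_i$ if and only if $\mu_i$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a heredity chain $L_i=L_i^2+L_{i-1}$, so $L_i=L_i^2$ by induction. Let $L'$ be the ideal generated by the vertices that lie in $L_i$. If $x\in L_i$ has a nonzero coefficient at a vertex $v$, then $vxv$ is invertible in $vAv$, and so $v\in L_i$. Hence $L_i\subseteq L'+J(A)$, and for large $k$ we get $L_i=L_i^k\subseteq L'+J(A)^k=L'$. Now take $S_i$ to be the set of vertices in $L_i\setminus L_{i-1}$.

(2) Write $B=A_i$ and $L=L_i/L_{i-1}$. Then $L^2=L$, and $B$ is the direct sum of $J(B)$ and the lines $Kv$ with $v\in S_i\cup\dots\cup S_m$. Moreover, $LJ(B)L=0$ if and only if $uJ(B)w=0$ for all $u,w\in S_i$.

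Suppose that $\mu_i$ is bijective. Then $L$ is a direct sum of copies of the modules $vB$, so it is projective. Let $x\in uJ(B)w$ with $u,w\in S_i$. Both $x\otimes w$ and $u\otimes x$ map to $x$, so they are equal. If $u\neq w$, they lie in different summands and $x=0$. If $u=w$, then $x\in Ku\cap J(B)=0$. Thus $L$ is a heredity ideal.

Conversely, let $L$ be a heredity ideal. By symmetry we may assume that it is projective as a right module. It is a quotient, and hence a direct summand, of the domain of $\mu_i$. By the Krull--Schmidt theorem, $L\simeq\bigoplus_{v\in S_i}(vB)^{n_v}$ for some $n_v$. For $u,w\in S_i$, the space $uBw$ is $Ku$ if $u=w$ and is zero otherwise. Therefore $n_v=\dim Lv=\dim Bv$. So the surjection $\mu_i$ is a map between spaces of the same dimension, and it is bijective.
\end{proof}

Given a partition, we define
\[
\delta(A)=\sum_{i=1}^m\ \sum_{v\in S_i}\dim(A_iv)\,\dim(vA_i).
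\]

\begin{proposition}[compare \cite{CW}]\label{prop-bound}
We have $\dim A\le\delta(A)$, with equality if and only if the chain of the partition is a heredity chain.
\end{proposition}

\begin{proof}
The dimensions of the domains of the surjections $\mu_i$ add up to $\delta(A)$, and those of their targets add up to $\dim A$. So $\dim A\le\delta(A)$, with equality exactly when every $\mu_i$ is bijective. Apply Lemma~\ref{lem-heredity}(2).
\end{proof}

\subsection{The associated monomial algebra}

Let $\Lambda=KQ/I$ with $I$ admissible, and fix an admissible order $\succ$ on the paths of $Q$. We only use that $\succ$ is a well-order, and that $p\succ q$ implies $rps\succ rqs$ for paths $r,s$ whenever both products are nonzero. For $0\neq x\in KQ$, let $\tip(x)$ be the largest path occurring in $x$, and let $\tip(I)$ be the set of tips of the nonzero elements of $I$. The \emph{associated monomial algebra} of $\Lambda$ is
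\[
\Lambda_{Mon}=KQ/\langle\tip(I)\rangle.
\]
The ideal $\langle\tip(I)\rangle$ is admissible, because $\tip(I)$ contains all sufficiently long paths and no path of length less than two. The following fact is classical, see \cite{G}.

\begin{lemma}\label{lem-basis}
The set $\cN$ of paths that are not in $\tip(I)$ is a basis of both $\Lambda$ and $\Lambda_{Mon}$.
\end{lemma}

\begin{proof}
A nonzero linear combination of paths in $\cN$ has its tip in $\cN$, so it is not in $I$. A path outside $\cN$ is congruent modulo $I$ to a linear combination of smaller paths, so $\cN$ spans $\Lambda$ by induction on the well-order. Finally, if $p=\tip(x)$ and $r,s$ are paths with $rps\neq0$, then $rps=\tip(rxs)$. Hence $\langle\tip(I)\rangle$ is the linear span of $\tip(I)$, and $\cN$ is a basis of $\Lambda_{Mon}$.
\end{proof}

\section{Monomial algebras}\label{sec-monomial}

In this section we describe the quotients $A_i$ by means of paths, and we characterise the quasi-hereditary monomial algebras. Only Lemma~\ref{lem-span} is needed in Section~\ref{sec-general}.

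Let $\Gamma=KQ/\langle\cT\rangle$ be a monomial algebra, where $\langle\cT\rangle$ is admissible and $\cT$ is its minimal generating set of paths. Let $\cN$ be the set of paths with no subpath in $\cT$. It is a finite basis of $\Gamma$, it is closed under taking subpaths, and it contains all proper subpaths of the elements of $\cT$. Given a partition, let $\cN_i$ be the set of paths in $\cN$ that visit no vertex of $S_1\cup\dots\cup S_{i-1}$. We write $\cN_iv$ and $v\cN_i$ for the sets of paths in $\cN_i$ that end at $v$ and start at $v$, respectively.

\begin{lemma}\label{lem-span}
If $\cN$ spans $A$, then $\cN_i$, $\cN_iv$ and $v\cN_i$ span $A_i$, $A_iv$ and $vA_i$, respectively. For $A=\Gamma$ these spanning sets are bases.
\end{lemma}

\begin{proof}
The paths in $\cN\setminus\cN_i$ lie in $L_{i-1}$, so $\cN_i$ spans $A_i$. The ideal $L_{i-1}$ is spanned by the paths that visit $S_1\cup\dots\cup S_{i-1}$. In $\Gamma$ each of these is zero or belongs to $\cN\setminus\cN_i$, so $\cN_i$ is a basis of $\Gamma_i$. The other assertions follow on multiplying by $v$.
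\end{proof}

\begin{definition}[\cite{GS}]
A vertex $v$ is \emph{properly internal} to a path $t$ if $t=pvq$ for paths $p$ and $q$ of positive length.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.10]{GS}}]\label{thm-monomial}
The algebra $\Gamma$ is quasi-hereditary if and only if the vertices of $Q$ can be listed as $v_1,\dots,v_n$ so that, for each $i$, the vertex $v_i$ is not properly internal to any $t\in\cT$ that avoids $v_1,\dots,v_{i-1}$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be quasi-hereditary. By Lemma~\ref{lem-heredity} there is a partition for which every $\mu_i$ is bijective. List the vertices of $S_1$ first, then those of $S_2$, and so on. Suppose that $v\in S_i$ is properly internal to some $t=pvq\in\cT$ that avoids all vertices listed before $v$. Then $p\in\cN_iv$ and $q\in v\cN_i$, so $p\otimes q\neq0$ by Lemma~\ref{lem-span}. But $\mu_i(p\otimes q)=t=0$, a contradiction.

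Conversely, given such a list, put $S_i=\{v_i\}$. Let $p\in\cN_iv_i$ and $q\in v_i\cN_i$. A subpath $t\in\cT$ of $pq$ would avoid $v_1,\dots,v_{i-1}$. It would lie in neither $p$ nor $q$, so $v_i$ would be properly internal to it. Hence there is no such $t$, and $pq\in\cN_i$.

In particular, all powers of a path in $\cN_i$ from $v_i$ to $v_i$ lie in the finite set $\cN_i$, so such a path has length zero. Therefore $pq$ visits $v_i$ only once, and it determines $p$ and $q$. Thus $\mu_i$ sends the basis elements $p\otimes q$ to distinct elements of the basis $\cN_i$ of $\Gamma_i$. So every $\mu_i$ is bijective, and $\Gamma$ is quasi-hereditary by Lemma~\ref{lem-heredity}(2).
\end{proof}

\section{General algebras}\label{sec-general}

We now come to the main result.

\begin{theorem}[{\cite[Theorem 4.1]{GS}}]\label{thm-main}
Let $I$ be an admissible ideal of $KQ$, let $\Lambda=KQ/I$, and form $\Lambda_{Mon}$ with respect to any admissible order. If $\Lambda_{Mon}$ is quasi-hereditary, then so is $\Lambda$.
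\end{theorem}

\begin{proof}
Put $\Gamma=\Lambda_{Mon}$. By Lemma~\ref{lem-heredity}(1), some partition gives a heredity chain for $\Gamma$. We use the same partition for $\Lambda$. By Lemma~\ref{lem-basis}, the basis of paths $\cN$ of $\Gamma$ is also a basis of $\Lambda$. So Lemma~\ref{lem-span} gives, for $v\in S_i$,
\begin{equation}\label{eq-compare}
\dim\Lambda_iv\le|\cN_iv|=\dim\Gamma_iv,\qquad
\dim v\Lambda_i\le|v\cN_i|=\dim v\Gamma_i .
\end{equation}
Hence $\delta(\Lambda)\le\delta(\Gamma)$. Applying Proposition~\ref{prop-bound} to both algebras, we obtain
\[
\dim\Lambda\le\delta(\Lambda)\le\delta(\Gamma)=\dim\Gamma=|\cN|=\dim\Lambda .
\]
Thus $\dim\Lambda=\delta(\Lambda)$, and by Proposition~\ref{prop-bound} the partition gives a heredity chain for $\Lambda$.
\end{proof}

\begin{remark}
(1) The order $\succ$ was used only to produce a common basis. So the proof shows that $\Lambda$ is quasi-hereditary whenever the nonzero paths of some quasi-hereditary monomial algebra on $Q$ form a basis of $\Lambda$.

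(2) All the dimensions in \eqref{eq-compare} are positive, so $\delta(\Lambda)=\delta(\Gamma)$ forces equality throughout \eqref{eq-compare}. Corresponding layers of the two heredity chains then have equal dimension, and it follows that $\cN_i$ is a basis of $\Lambda_i$. A statement of this kind is the key step in the original proof \cite[Lemma 4.3 and Proposition 4.4]{GS}. Here it is a consequence of the count.
\end{remark}

We finish by carrying out the count for a familiar algebra. The example also shows that the converse of Theorem~\ref{thm-main} is false, a fact already noted in \cite{CW}.

\begin{example}
Let $Q$ be the quiver
\[
\xymatrix{v_1\ar@<.5ex>[r]^{a}&v_2\ar@<.5ex>[l]^{b}\ar@<.5ex>[r]^{c}&v_3\ar@<.5ex>[l]^{d}}
\]
and let $I=\langle ab,\,ac,\,db,\,ba-cd\rangle$. In $\Lambda=KQ/I$ we have $cdc=bac=0$ and $dcd=dba=0$. So all paths of length three vanish, and $\dim\Lambda=9$.

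For a left length-lexicographic order with $c\succ b$ we get $\cT=\{ab,ac,db,cd\}$, and the list $v_1,v_2,v_3$ satisfies the condition of Theorem~\ref{thm-monomial}. With $S_i=\{v_i\}$ we have
\[
\cN_1v_1=\{v_1,b\},\quad v_1\cN_1=\{v_1,a\},\quad
\cN_2v_2=\{v_2,d\},\quad v_2\cN_2=\{v_2,c\},
\]
and $\cN_3=\{v_3\}$. Hence $9=\dim\Lambda\le\delta(\Lambda)\le2\cdot2+2\cdot2+1\cdot1=9$, and $\Lambda$ is quasi-hereditary.

If instead $b\succ c$, then $\cT=\{ab,ac,db,ba,cdc,dcd\}$. The vertices $v_1$, $v_2$ and $v_3$ are properly internal to $ba$, $ab$ and $cdc$, respectively. By Theorem~\ref{thm-monomial}, the associated monomial algebra for this order is not quasi-hereditary.
\end{example}

\end{document}
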